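# Long-run dynamics with differential fertility: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dennig and Tarbush (2025) study a deterministic model in which capital is inherited and fertility depends on capital. Their main theorem says when the distribution of capital converges to an atomless steady state and when it collapses to a point. We derive this result from one telescoping inequality and dominated convergence. The argument needs fewer hypotheses and also gives $L^1$ convergence in the atomless case. The pointwise claim in the original statement requires two corrections, and we show by example that neither can be avoided. The same inequality removes the "niceness" hypothesis between fixed points, so that genericity alone suffices when the capital space is compact.

## 1 Introduction

Which dynasties make up a population in the long run when capital is inherited and fertility depends on capital? Dennig and Tarbush (2025, Theorem 1) answer this by attaching a growth factor to each fixed point of the map from parental capital to child capital. If the largest factor belongs to a stable fixed point, the population concentrates there. If it belongs to an unstable one, the distribution converges to a density and inequality persists.

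Their proof, the only one we know of, runs through six lemmas and two propositions. It builds a separately normalized process on each interval cut out by the fixed points, proves that every such process converges, and recombines the limits with time-varying weights. The products that arise are controlled by a ratio test, a local sign analysis, and a split into three regions. This paper avoids all of these steps. It has three parts.

(i) We give a short proof. The logarithm of each factor in the relevant products is bounded by a multiple of the distance that a dynasty's capital moves in one generation. Capital moves monotonically, so these distances telescope. Summing lengths of non-overlapping intervals is a classical device in one-dimensional dynamics, associated with Denjoy and Schwartz (see de Melo and van Strien, 1993). Solving a linear functional equation by an infinite product is also classical (Kuczma, 1968). From Dennig and Tarbush we keep the invariant intervals, the product formula, a change of variables, and the use of an integrable partial product as a dominating function. They also mention the option of working without normalization, which we take. We assume none of their results.

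(ii) We correct the statement. As printed, the atomless case asserts convergence of densities at every point, and this is false. The initial density must be positive at the dominant fixed point, which the original proof uses implicitly. A null set outside the support of the steady state must also be excluded. That set is empty in all the atomless examples of Dennig and Tarbush.

(iii) We show that niceness is unnecessary between fixed points. For these intervals, this answers a question that Dennig and Tarbush leave open. The closest earlier result is in continuous time. Guilberteau, Pouchol, and Pouradier Duteil (2023) obtain the analogous dichotomy for an advection-selection equation with compactly supported initial data. They also observe that the limit can change when the initial density vanishes at the unstable equilibrium.

## 2 Model

Capital takes values in a non-degenerate interval $\mathcal X\subseteq\mathbb R$. A parent with capital $x$ has $n(x)$ children, each with capital $\tau(x)$. The *fertility function* $n$ and the *transmission function* $\tau$ are the *primitives*. The distribution of capital evolves by

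$$
F_{t+1}(x)=\frac1{\mathbb E_t[n]}\int_{\mathcal X}\mathbf 1[\tau(z)\le x]\,n(z)\,dF_t(z),
\qquad \mathbb E_t[n]:=\int_{\mathcal X}n\,dF_t. \tag{1}
$$

A *steady state* is a distribution that (1) leaves unchanged. Convergence of distributions means weak convergence, as in the original proof.

## 3 Main results

We use the two standing assumptions of Dennig and Tarbush throughout.

**Assumption 1.** The function $n:\mathcal X\to(0,\infty)$ is bounded and $C^1$.

**Assumption 2.** The function $\tau$ is a $C^2$ bijection of $\mathcal X$ with $\tau'>0$. Its fixed points are $s_1<\dots<s_K$, where $1\le K<\infty$, and each is a *source* ($\tau'>1$) or a *sink* ($\tau'<1$).

**Notation.** Put $\rho:=\tau^{-1}$ and $q:=n/\tau'$. Write $\tau^{[t]}$ for the $t$th iterate, with $\tau^{[-t]}=\rho^{[t]}$. A function is *supported on* the closure in $\mathcal X$ of the set where it is non-zero. A function $p$ on an interval is *endpoint maximal* at an endpoint $s$ if $p(s)$ exceeds the upper limit of $p$ at the other endpoint.

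The fixed points cut $\mathcal X$ into the intervals

$$
\mathcal X_0:=(\inf\mathcal X,s_1],\qquad \mathcal X_k:=[s_k,s_{k+1}]\quad(0<k<K),\qquad \mathcal X_K:=[s_K,\sup\mathcal X).
$$

We ignore empty ones. The others cover $\mathcal X$, since $\tau$ fixes any endpoint that belongs to $\mathcal X$, and $\tau$ maps each of them onto itself.

In the interior of $\mathcal X_k$, the sign of $\tau(x)-x$ is constant. Orbits there are therefore monotone, and they have no interior limit because it would be a fixed point. So forward orbits tend to one endpoint and backward orbits to the other. A sink in $\mathcal X_k$ is the forward limit, and a source is the backward limit.

### 3.1 Convergence from an atomless distribution

If $F_t$ has density $f_t$, a change of variables in (1) shows that $F_{t+1}$ has density

$$
f_{t+1}(x)=\frac{q(\rho(x))\,f_t(\rho(x))}{\mathbb E_t[n]}. \tag{2}
$$

Pointwise statements refer to this version of the density. Define

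$$
G_t(x,y):=\prod_{i=1}^t\frac{q(\rho^{[i]}(x))}{q(y)},\qquad \lambda(s):=\min\{n(s),q(s)\}.
$$

Thus $\lambda$ equals $n$ at a sink and $q$ at a source. The primitives are

- *well-behaved* if $G_T(\cdot,y)$ is integrable over $\mathcal X$ for some $T\ge1$ (the choice of $y$ is irrelevant);
- *nice* in $\mathcal X_k$ if $\mathcal X_k$ contains a sink at which $n$ is endpoint maximal, or a source at which $q$ is endpoint maximal, in which case we call that fixed point the *leading endpoint*;
- *generic* if exactly one fixed point $s^*=s_{k^*}$ maximizes $\lambda$ among the fixed points.

For generic primitives let $S:=\mathcal X_{k^*-1}\cup\mathcal X_{k^*}$.

**Theorem 1.** *Let the primitives be well-behaved, generic, and nice in every $\mathcal X_k$. Let the initial density $f_0$ be continuous, bounded, and supported on $\mathcal X$.*

*(i) Let $s^*$ be a source. There are a steady state density $f^*$ supported on $S$ and a null set $N\subseteq\mathcal X\setminus S$, both depending only on the primitives, such that*

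$$
f^*(x)\propto\lim_{t\to\infty}G_t(x,s^*)\qquad\text{for all }x\notin N.
$$

*If $f_0(s^*)>0$, then $f_t(x)\to f^*(x)$ for all $x\notin N$, and $\int_{\mathcal X}|f_t-f^*|\to0$. The set $N$ contains no point whose backward orbit tends to a source.*

*(ii) Let $s^*$ be a sink. Then $F_t$ converges to the point mass at $s^*$.*

**Remark 1.** Dennig and Tarbush also require the relevant function, $n$ or $q$, to have a non-zero derivative at each leading endpoint. We do not need this, so Theorem 1 covers all the primitives that they cover.

**Remark 2.** The condition $f_0(s^*)>0$ and the set $N$ are absent from the original statement. Only two kinds of points can lie in $N$: sinks outside $S$, and points of an outer interval $\mathcal X_0$ or $\mathcal X_K$ whose fixed point is a sink. Section 3.2 shows that the condition is necessary and that both kinds of exception occur.

The proof is in Appendix A.1. It bounds the unnormalized population of each interval by a multiple of $\lambda(s)^t$, where $s$ is the leading endpoint. This bound alone disposes of the intervals that do not contain $s^*$. On $S$, it allows us to pass to the limit under the integral.

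### 3.2 Parametric examples

Each example below satisfies every hypothesis of the original statement, including the derivative condition in Remark 1. In each, $s^*=0$ is a source. Well-behavedness holds because $\int G_1(x,y)\,dx=\int n/q(y)<\infty$.

**Example A.** If $f_0(s^*)=0$, then (2) gives $f_t(s^*)=0$ for all $t$, whereas $f^*(s^*)>0$. So the original claim fails for every such $f_0$. The failure need not be confined to one point. Take $\mathcal X=[0,\infty)$, $\tau(x)=2x$, and $n(x)=e^{-x}$, so that $f^*(x)=e^{-x}$. The density $f_0(x)=xe^{-x}$ is supported on $\mathcal X$, and (2) gives $f_t=f_0$ for all $t$.

The next two examples use a fact from Step 3 of the proof. When $f_0(s^*)>0$, we have $f_t(x)=G_t(x,s^*)f_0(\rho^{[t]}(x))/P_t$, where $P_t$ has a positive finite limit.

**Example B.** Take $\mathcal X=[0,3]$, $\tau(x)=x+\sin(\pi x)/(2\pi)$, and $n(x)=3x^2-11x+11$, with $f_0$ uniform.

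| fixed point | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $\tau'$ | $3/2$ | $1/2$ | $3/2$ | $1/2$ |
| $n$ | $11$ | $3$ | $1$ | $5$ |
| $q$ | $22/3$ | $6$ | $2/3$ | $10$ |

The three intervals have leading endpoints $0$, $1$, and $3$, and $\lambda$ is largest at $0$. Yet $G_t(3,0)=(15/11)^t$, so $f_t(3)\to\infty$.

**Example C.** Take $\mathcal X=[0,\infty)$, $n(x)=e^{-2x}$, and $f_0(x)=e^{-x}$. Choose $\tau$ with fixed points $0$ and $1$ only, with $\tau(x)=2x$ near $0$ and $\tau'(1)=1/2$, and with

$$
\tau(j)=j-1,\qquad \tau'(j)=e^{-2j}/2\qquad(j=3,4,\dots).
$$

Smooth interpolation provides such a $\tau$ satisfying Assumption 2, since the prescribed values increase and the prescribed slopes are positive. We have $q(0)=1/2>q(1)=2e^{-2}>n(1)$, and $n$ vanishes at infinity, so the primitives are nice and generic. But $\rho^{[i]}(2)=2+i$, and $q(j)=2$ for integers $j\ge3$. Hence $f_t(2)=4^te^{-2-t}/P_t\to\infty$.

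## 4 Beyond niceness

Dennig and Tarbush ask what happens when niceness fails. Between fixed points, the long-run distribution is described by the same rule.

**Theorem 2.** *Theorem 1 remains true if niceness is assumed only in $\mathcal X_0$ and $\mathcal X_K$, provided that $N$ is also allowed to contain the sinks in $S$. In particular, if $\mathcal X$ is compact, these conclusions hold for all generic primitives.*

For instance, restrict the map $\tau$ of Example B to $[0,1]$ and let $n(x)=2-x$. Niceness fails because $n(1)<n(0)$ and $q(0)<q(1)$. Since $\lambda(0)=4/3>1=\lambda(1)$, Theorem 2 gives an atomless limit whenever $f_0(0)>0$.

## 5 Discussion

The dichotomy comes from two ways of counting the same population. When a source dominates, we index people by their own capital, and their ancestors' capital converges. When a sink dominates, we index people by their first ancestor's capital, and their own capital converges. Monotonicity of orbits controls both counts. We have not treated ties for the largest growth factor, or outer intervals in which niceness fails.

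## A Appendix

### A.1 Proofs for Section 3

We prove one lemma and then the theorem.

**Lemma 1.** *Let $s$ be a fixed point in $I=\mathcal X_k$, let $p:I\to(0,\infty)$ be $C^1$, and let $\kappa$ be $\tau$ or $\rho$. Put*

$$
\Pi_t(x):=\prod_{i=0}^{t-1}\frac{p(\kappa^{[i]}(x))}{p(s)}\qquad(x\in I).
$$

*(a) If $\kappa^{[t]}(x)\to s$, then $\Pi_t(x)$ has a positive finite limit.*

*(b) If $p$ is endpoint maximal at $s$, then $\Pi_t(x)$ is bounded uniformly in $t\ge0$ and $x\in I$.*

*Proof.* Let $h:=\ln(p/p(s))$, and let $J$ be the closed interval between $s$ and any interior point of $I$. The ratio $h(x)/(\tau(x)-x)$ is continuous on $J\setminus\{s\}$ and tends to $h'(s)/(\tau'(s)-1)$ at $s$. So there is an $L$ with $|h(x)|\le L|\tau(x)-x|$ on $J$.

Every orbit $x_i:=\tau^{[i]}(x)$, $i\in\mathbb Z$, is monotone, so its steps do not overlap. The steps that start in $J$ lie in the bounded interval $J\cup\tau(J)$. Hence

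$$
\sum_{i:\,x_i\in J}|h(x_i)|\;\le\;L\sum_{i:\,x_i\in J}|x_{i+1}-x_i|\;\le\;L\cdot\operatorname{length}\bigl(J\cup\tau(J)\bigr). \tag{3}
$$

In (a), $\kappa^{[i]}(x)\in J$ for all large $i$, so $\sum_i h(\kappa^{[i]}(x))$ converges absolutely. In (b), choose $J$ so large that $h\le0$ on $I\setminus J$. The right side of (3) is then an upper bound for $\ln\Pi_t(x)$. ∎

*Proof of Theorem 1.* Multiplying $n$ by a positive constant changes neither (1), nor $G_t$, nor the hypotheses. So assume $\lambda(s^*)=1$. Define products over ancestors and over descendants,

$$
A_t(x):=\prod_{i=1}^{t}q(\rho^{[i]}(x)),\qquad D_t(y):=\prod_{i=0}^{t-1}n(\tau^{[i]}(y)).
$$

Iterating (2) gives $f_t=g_t/P_t$, where $g_t(x):=A_t(x)f_0(\rho^{[t]}(x))$ and $P_t:=\int_{\mathcal X}g_t$. Under the substitution $x=\tau^{[t]}(y)$, the chain rule gives

$$
A_t(x)\,dx=D_t(y)\,dy. \tag{4}
$$

Well-behavedness says that some $A_T$ is integrable. By (4), so is $D_T$.

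**Step 1: an upper bound.** Let $I=\mathcal X_k$ have leading endpoint $s$. For $t\ge T$,

$$
A_t=A_T\cdot(A_{t-T}\circ\rho^{[T]}),\qquad D_t=D_T\cdot(D_{t-T}\circ\tau^{[T]}).
$$

Apply Lemma 1(b) to $A_{t-T}$ if $s$ is a source, and to $D_{t-T}$ if $s$ is a sink. We obtain an integrable function $E$, a constant multiple of $A_T$ or $D_T$, such that on $I$ and for all $t\ge T$,

$$
A_t\le\lambda(s)^tE\ \text{ if $s$ is a source},\qquad D_t\le\lambda(s)^tE\ \text{ if $s$ is a sink}. \tag{5}
$$

Moreover, if $s^*\in I$ then $s=s^*$. Otherwise niceness would give $\lambda(s)=p(s)>p(s^*)\ge\lambda(s^*)$ for $p=n$ or $p=q$, contrary to the choice of $s^*$.

**Step 2: the population outside $S$ vanishes.** If $s^*\notin I$, then $\lambda(s)<1$. By (4) and (5), $\int_IA_t=\int_ID_t\le\lambda(s)^t\int_I E$, which is summable in $t$. So on $\mathcal X\setminus S$ we have $A_t\to0$ in $L^1$ and almost everywhere. Let $N$ be the null set of points $x\notin S$ at which $A_t(x)\not\to0$. Since $f_0$ is bounded, $g_t\to0$ on $\mathcal X\setminus S$, both in $L^1$ and at every point outside $N$.

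If $x\notin S$ and $\rho^{[t]}(x)$ tends to a source $a$, then $a\ne s^*$. The factors of $A_t(x)$ then tend to $q(a)<1$, so $x\notin N$.

**Step 3: $s^*$ is a source.** Here $A_t=G_t(\cdot,s^*)$. If $x\in S$ is not a sink, then $\rho^{[t]}(x)\to s^*$, and $A_t(x)$ has a positive limit $A(x)$ by Lemma 1(a). At a sink $b\in S$, niceness gives $q(b)<q(s^*)=1$, so $A_t(b)\to0$. Set $A:=0$ at these sinks and outside $S$. Then $A$ is supported on $S$, and it is integrable by (5).

Letting $t\to\infty$ in $A_{t+1}=(qA_t)\circ\rho$ gives $A=(qA)\circ\rho$ on $S$, and both sides vanish elsewhere. Integrating gives $\int A=\int nA$. So $f^*:=A/\int A$ has mean fertility $1$ and is a fixed point of (2).

At every point of $S$ we have $g_t\to f_0(s^*)A$. By (5) and dominated convergence, this also holds in $L^1(S)$. By Step 2, it holds in $L^1(\mathcal X)$ and at every point outside $N$. In particular, $P_t\to f_0(s^*)\int A$. When $f_0(s^*)>0$, dividing by $P_t$ proves (i).

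**Step 4: $s^*$ is a sink.** If $y\in S$ is not a source, then $\tau^{[t]}(y)\to s^*$, and $D_t(y)$ has a positive limit $D(y)$ by Lemma 1(a). Let $\phi$ be bounded and continuous. By Step 2, (4), (5), and dominated convergence,

$$
\int_{\mathcal X}\phi\,g_t=\int_S\phi(\tau^{[t]}(y))\,f_0(y)\,D_t(y)\,dy+o(1)\;\longrightarrow\;\phi(s^*)\int_Sf_0D.
$$

The last integral is finite by (5). It is positive because $f_0$ is continuous and supported on $\mathcal X$. Dividing by the case $\phi=1$ gives $\int\phi f_t\to\phi(s^*)$, which proves (ii). ∎

### A.2 Proofs for Section 4

*Proof of Theorem 2.* Keep the notation and normalization of Appendix A.1. Niceness was used only in Step 1 and at the sinks in Step 3. We now add those sinks to $N$, still setting $A=0$ there. It remains to replace Step 1 on an interval $I$ whose endpoints are a source $a$ and a sink $b$.

We use the standard device of multiplying by a factor that telescopes along orbits. For $c\in\{a,b\}$ and $x\in I$, let

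$$
r_c(x):=\int_0^1\tau'\bigl(c+u(x-c)\bigr)\,du,
$$

which equals $(\tau(x)-c)/(x-c)$ when $x\ne c$. This function is positive and $C^1$. It equals $\tau'(c)$ at $c$ and $1$ at the other endpoint. For $y\ne c$,

$$
\prod_{i=0}^{t-1}r_c(\tau^{[i]}(y))=\frac{|\tau^{[t]}(y)-c|}{|y-c|}. \tag{6}
$$

Suppose $\lambda(a)>\lambda(b)$, that is, $q(a)>q(b)\tau'(b)$. For $\alpha\in(0,1)$ close to $1$, the function $p=q\,r_b^{\alpha}$ is endpoint maximal at $a$, with $p(a)=\lambda(a)$. Lemma 1(b) and (6) give a constant $C$ such that, for $x\ne b$,

$$
A_t(x)\le C\lambda(a)^t\left(\frac{|\rho^{[t]}(x)-b|}{|x-b|}\right)^{\alpha}\le C\lambda(a)^t\,\frac{|a-b|^\alpha}{|x-b|^{\alpha}}.
$$

Suppose $\lambda(b)>\lambda(a)$, that is, $n(b)>n(a)/\tau'(a)$. For $\alpha\in(0,1)$ close to $1$, the function $p=n\,r_a^{-\alpha}$ is endpoint maximal at $b$, with $p(b)=\lambda(b)$. In the same way, for $y\neq a$,

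$$
D_t(y)\le C\lambda(b)^t\left(\frac{|\tau^{[t]}(y)-a|}{|y-a|}\right)^{\alpha}\le C\lambda(b)^t\,\frac{|a-b|^\alpha}{|y-a|^{\alpha}}.
$$

Both bounds are integrable on $I$ because $\alpha<1$. So (5) holds almost everywhere, with $s$ the endpoint at which $\lambda$ is larger. This endpoint is $s^*$ whenever $s^*\in I$.

Finally, suppose $\lambda(a)=\lambda(b)$. By genericity, $s^*\notin I$ and $n(b)<1$. On $I$, let $\tilde n(x):=n(x)+\varepsilon|x-a|$, with $\varepsilon>0$ so small that $\tilde n(b)<1$. The second case applies to $\tilde n$. Since $n\le\tilde n$, it gives $\int_ID_t=O(\tilde n(b)^t)$, and this geometric decay is all that Step 2 needs.

If $\mathcal X$ is compact, then $\mathcal X_0$ and $\mathcal X_K$ are empty and the continuous function $A_1$ is integrable. Genericity is then the only remaining condition. ∎
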